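\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,xcolor}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Kos}{\mathbf{K}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Dend}{\mathsf{Dend}}
\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\Cit}{\mathsf{Cit}}
\newcommand{\Zin}{\mathsf{Zin}}
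\newcommand{\FQSym}{\mathsf{FQSym}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\dest}{dest}
\newcommand{\defn}[1]{\emph{\textsf{\color{blue}#1}}}
\newcommand{\parabf}[1]{\vspace{.3cm}\noindent\textbf{#1}.}

\title{Symmetric signaletic operads and their free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Hivert and V.~Pilaud proved that their $k$-signaletic operads are Koszul and that the dual operads act freely on $k$-permutations, for all $k$ in series but only for $k\le 2$ in parallel. We construct a free action in parallel for every $k$, and for every parallel product of series rules. We extend both Koszulity and freeness to $k$-tridendriform operads, and to the splittings of any symmetric operad with a property that we call heredity. The commutative, associative, Lie and pre-Lie operads have this property, and it is necessary for the series rule with $k\ge2$. Finally, we show that the symmetric series $k$-Zinbiel operad is Koszul only for $k=1$.
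\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\parabf{Splitting the shuffle product}
A shuffle of two words starts with a letter of one of them. Sorting shuffles accordingly gives the two operations of J.-L.~Loday's dendriform algebras~\cite{Lod}. Recording the last letter as well gives the quadri-algebras of M.~Aguiar and J.-L.~Loday~\cite{AL}, recording the first $k$ letters gives the twistiform algebras of V.~Pilaud~\cite{Pil}, and allowing letters to coalesce gives the tridendriform algebras of J.-L.~Loday and M.~Ronco~\cite{LR}.

Each splitting raises two questions: is its operad Koszul, and is the algebra which motivated it free? All black Manin powers of the dendriform and tridendriform operads are Koszul, by work of J.\,E.~Vatne~\cite{Vat} and B.~Vallette~\cite{Val}. Freeness was established for the quadri-algebra of $2$-permutations in~\cite{Foi,Von}, and for the tridendriform algebra of packed words in~\cite{BCR,Von}.

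\parabf{Signaletic and citelangis operads}
F.~Hivert and V.~Pilaud~\cite{HP} describe the Koszul duals of such splittings by $k$ cars driving through a tree, in series or in parallel. Their main theorem says that the resulting non-symmetric \emph{signaletic} operads are Koszul, and that the dual \emph{citelangis} operads act freely on $k$-permutations, the words in which each value occurs $k$ times. We are concerned with what they call the messy operads, which split the shuffle product.

Their freeness theorem holds for all $k$ in series. In parallel, each car reads one end of the word, so that the construction stops at $k=2$. For the same reason, parallel products of series rules get an action only when there are two factors~\cite[Sect.~6.2]{HP}. They also ask for a tridendriform version of the theory, and whether their $k$-Zinbiel operads are Koszul as symmetric operads~\cite[Sects.~7.2 and~7.3]{HP}.

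\parabf{Circulation rules}
Our starting point is that a $k$-permutation has more to offer than its two ends: for each $j\le k$, it has an \emph{earliest $j$-th copy}. Asking which factor of a shuffle supplies this copy defines $k$ commuting dendriform splittings. More generally, we distribute the $k$ copies into lanes, run the series rule in each lane, and possibly allow ties. Each such \defn{circulation rule} $\rho$ defines a symmetric operad $\Sig_\rho$ of destination vectors and a symmetric operad $\Zin_\rho$ of multipermutations (see Section~\ref{sec:sig}). It also splits any binary quadratic operad $\cP$ into an operad $\Cit_\rho(\cP)$, which acts on the Hadamard product $\Zin_\rho\otimes\cP$ (see Section~\ref{sec:cit}). The messy citelangis operads of~\cite{HP} in series and in parallel correspond to $\cP=\As$.

\parabf{Koszulity and freeness}
Some hypothesis on $\cP$ is needed, since already the dendriform splitting can destroy Koszulity~\cite{Val}. We call a Koszul operad \defn{hereditary} if the multilinear part of a free algebra remains free when the variables are tied into bundles which must be used together (see Definition~\ref{def:her}). Examples are $\Com$, $\As$, $\Lie$ and the pre-Lie operad. Our main result, Theorem~\ref{thm:main}, states that for every circulation rule $\rho$ and every hereditary operad $\cP$,
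\begin{enumerate}[(i)]
\item $\Sig_\rho\otimes\cP^!$ and $\Cit_\rho(\cP)$ are Koszul, and dual to each other,
\item $\Zin_\rho\otimes\cP$ is free over $\Cit_\rho(\cP)$,
\item $\Cit_\rho(\cP)$ is again hereditary.
\end{enumerate}
For the series rule with $k\ge2$, statements (i) and (ii) together are \emph{equivalent} to heredity.

For $\cP=\As$, this contains the Koszulity and freeness theorems of~\cite{HP} for the messy series and parallel operads. It adds that $k$-permutations form a free algebra over the $k$-th Manin power of $\Dend$ \emph{for every $k$}, and likewise over every parallel-series operad. It also gives Koszul $k$-tridendriform operads in series, acting freely on a $k$-analogue of packed words. In all these cases the generators are explicit (see Corollary~\ref{coro:ns}). For $\cP=\Lie$ and $\cP=\Com$, it gives Koszul $k$-analogues of the pre-Lie and Leibniz operads.

\parabf{$k$-Zinbiel operads}
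For the series rule, the case $\cP=\Com$ shows that the $2^k$ citelangis operations generate a Koszul suboperad of the symmetric $k$-Zinbiel operad, over which the latter is a free left module. In contrast, for $k\ge2$ the whole $k$-Zinbiel operad has no quadratic presentation, even with generators of all arities, and is therefore not Koszul (see Section~\ref{sec:zin}).

\parabf{Method and related work}
Koszulity and freeness both come from a single computation. The operadic homology of $\Zin_\rho\otimes\cP$ splits according to destination vectors, and each summand is governed by a commutative algebra of constrained shuffles, which we prove to be free.

Detecting freeness by homology is a known technique; see V.~Dotsenko and U.~Umirbaev~\cite[Sect.~3]{DU} and P.~Laubie~\cite{Lau} for recent uses. Our triangularity lemma is a multilinear variant of D.~Radford's theorem on Lyndon words~\cite{Rad}, and lexicographically minimal shuffles are also the tool of~\cite{HP}. For $k=1$, the operads $\Cit_\rho(\cP)$ are the successors of C.~Bai, O.~Bellier, L.~Guo and X.~Ni~\cite{BBGN}. The heredity of $\As$ is close to the theorem of M.~Aguiar and S.~Mahajan on Hadamard products of free monoids~\cite{AM}. P.~Kolesnikov and B.~Sartayev~\cite{KS} recently studied when Hadamard products of operads are generated in arity~$2$, and showed that white Manin products need not be quadratic.

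\parabf{Diagrammatic summary}
For a hereditary operad $\cP$, the three operads of this paper are related as follows. Some open questions are collected in Section~\ref{sec:open}.
\[
\begin{array}{ccccc}
\Sig_\rho\otimes\cP^! & \xleftrightarrow{\ \text{Koszul duality}\ } & \Cit_\rho(\cP) & \xrightarrow{\ \text{free left module}\ } & \Zin_\rho\otimes\cP\\
\text{\small destination vectors} && \text{\small split operations} && \text{\small multipermutations}
\end{array}
\]

\section{Preliminaries}

We work over a field $\K$ of characteristic $0$ and write $[n]=\{1,\dots,n\}$. For a finite set $X$, the space $\Fun(X)$ of functions $X\to\K$ has basis $(\delta_x)_{x\in X}$. The lattice of partitions of a finite set $I$ is denoted by $\Pi(I)$, with $\sigma\le\pi$ when the blocks of $\pi$ are unions of blocks of $\sigma$. Its minimum is the discrete partition.

\subsection{Operads and their algebras}

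We follow~\cite{LV}. Operads are symmetric and indexed by finite sets. They have finite-dimensional components, with $\cO(\varnothing)=0$ and $\cO(\{i\})=\K$. A non-symmetric operad is identified with its symmetrization. The \defn{Hadamard product} is $(\cO\otimes\cP)(I)=\cO(I)\otimes\cP(I)$. For a family of spaces $G(B)$ indexed by sets and a partition $\pi$, we put $G[\pi]=\bigotimes_{B\in\pi}G(B)$ and
\[
(\cO\circ G)(B)=\bigoplus_{\pi\in\Pi(B)}\cO(\pi)\otimes G[\pi].
\]

\begin{definition}
Let $I$ be a finite set. An \defn{$I$-algebra} over $\cO$ is a family of spaces $A(B)$, for $\varnothing\ne B\subseteq I$, with associative and unital maps $(\cO\circ A)(B)\to A(B)$. The images of the summands with $|\pi|\ge2$ span the \defn{decomposable} elements. We say that $A$ is \defn{free} on subspaces $G(B)\subseteq A(B)$ if all maps $(\cO\circ G)(B)\to A(B)$ are bijective.
\end{definition}

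A \defn{left module} over $\cO$ is defined in the same way, except that $B$ ranges over all non-empty finite sets and all data, including $G$, are natural with respect to bijections. It restricts to an $I$-algebra for each $I$. Its coinvariants $\bigoplus_n A([n])_{\fS_n}$ form an ordinary $\cO$-algebra, which is free when $A$ is free.

\subsection{Koszulity and Koszul duality}

For an operad $\cO$, let $\cO^\vee$ be the cooperad dual to its operadic suspension, so that $\cO^\vee([n])$ is $\cO([n])^*$, twisted by the sign and placed in homological degree $n-1$. Its cobar construction $\Omega\cO^\vee$ is a non-negatively graded dg operad, and we put $\cO^!=H_0(\Omega\cO^\vee)$. This is the quadratic operad generated by $\cO^\vee([2])$ whose relations are the decompositions of the elements of $\cO^\vee([3])$. When $\cO$ is binary and quadratic, it is the usual Koszul dual, and $(\cO^!)^!=\cO$.

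A dg $I$-algebra $A$ over $\Omega\cO^\vee$ has a \defn{Koszul complex} $\Kos_\cO(A)=\cO^\vee\circ A$. Its differential is the internal differential of $A$ plus terms which merge blocks. If $A$ is an $I$-algebra over $\cO^!$, placed in degree $0$, the differential is a sum over the pairs of blocks $\{B,C\}$ of $\pi$. The corresponding term applies the decomposition map
\[
\cO^\vee(\pi)\to\cO^\vee(\pi')\otimes\cO^\vee(\{B,C\}),
\]
where $\pi'$ is obtained by merging $B$ and $C$, and lets the second factor act on $A(B)\otimes A(C)$. Thus $H_0\Kos_\cO(A)$ is the quotient of $A$ by its decomposable elements. We call a complex \defn{acyclic} if its homology vanishes in positive degrees. We use two standard facts (see~\cite[Sect.~4]{GK} and \cite[Sects.~6.5, 6.6 and~7.4]{LV}).
\begin{enumerate}
\item[(K1)] For any $G$, the inclusion $G\to\Kos_\cO(\Omega\cO^\vee\circ G)$ is a quasi-isomorphism.
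\item[(K2)] The complex $\Omega\cO^\vee$ is acyclic if and only if $\cO$ is binary, quadratic and Koszul. We then simply say that $\cO$ is \defn{Koszul}. In this case $\cO^!$ is Koszul, and $G\to\Kos_\cO(\cO^!\circ G)$ is a quasi-isomorphism for any $G$.
\end{enumerate}
The next lemma does not assume in advance that $\cO$ is Koszul, or even quadratic.

\begin{lemma}\label{lem:crit}
Let $A$ be an $I$-algebra over $\cO^!$.
\begin{enumerate}[(i)]
\item If $\Kos_\cO(A)$ is acyclic, then $A$ is free on any complement $G$ of its decomposable elements. If moreover $A(\{i\})\ne0$ for all $i\in I$, then $\Omega\cO^\vee(I)$ is acyclic.
\item If $\cO$ is Koszul and $A$ is free, then $\Kos_\cO(A)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from (K2). For (i), let $F=\Omega\cO^\vee\circ G$ and let $f:F\to A$ be the morphism extending the inclusion of $G$. By (K1) and the hypothesis, $G$ maps quasi-isomorphically to both $\Kos_\cO(F)$ and $\Kos_\cO(A)$. Hence $\Kos_\cO(f)$ is a quasi-isomorphism.

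We prove by induction on $|B|$ that $f(B)$ is a quasi-isomorphism. The one-block partition gives subcomplexes $F(B)\subseteq\Kos_\cO(F)(B)$ and $A(B)\subseteq\Kos_\cO(A)(B)$. The quotients only involve proper subsets of $B$. Filtering them by the number of blocks and applying the K\"unneth formula, we see that $f$ induces a quasi-isomorphism between them. The five lemma completes the induction.

Therefore $H_*(\Omega\cO^\vee)\circ G\simeq A$. In degree $0$, this says that $A$ is free on $G$. In positive degrees, the summand of the discrete partition gives $H_{>0}(\Omega\cO^\vee)(I)\otimes\bigotimes_{i\in I}A(\{i\})=0$.
\end{proof}

\subsection{Hereditary operads}

For an $I$-algebra $A$ and $\sigma\in\Pi(I)$, let $A_\sigma$ be the subalgebra with $A_\sigma(B)=A(B)$ if $B$ is a union of blocks of $\sigma$, and $A_\sigma(B)=0$ otherwise. This applies in particular to an operad, seen as a left module over itself.

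\begin{definition}\label{def:her}
A Koszul operad $\cP$ is \defn{hereditary} if $\cP_\sigma$ is a free $I$-algebra over $\cP$ for every finite set $I$ and every $\sigma\in\Pi(I)$.
\end{definition}

\begin{lemma}\label{lem:her}
A binary quadratic operad $\cP$ is hereditary if and only if $\Kos_{\cP^!}(\cP_\sigma)(I)$ is acyclic for all $I$ and all $\sigma\in\Pi(I)$.
\end{lemma}

\begin{proof}
For $B\subseteq I$, the complex $\Kos_{\cP^!}(\cP_\sigma)(B)$ either vanishes or is the complex associated with the partition of $B$ induced by $\sigma$. The claim thus follows from Lemma~\ref{lem:crit}, the discrete partitions providing the Koszulity.
\end{proof}

An operad is \defn{Nielsen--Schreier} if all subalgebras of its free algebras are free. This holds for $\Lie$ by the Shirshov--Witt theorem, and for the pre-Lie operad by~\cite{DU}, where an effective criterion is given.

\begin{proposition}\label{prop:her}
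The operads $\Com$ and $\As$, and all Koszul Nielsen--Schreier operads, are hereditary.
\end{proposition}

\begin{proof}
The algebra $\Com_\sigma$ is free with one generator for each block of $\sigma$. A linear order on a union of blocks is uniquely a concatenation of \emph{prime} orders, that is, orders on unions of blocks with no proper non-empty prefix which is a union of blocks. Hence $\As_\sigma$ is free on the prime orders.

Let $\cP$ be Koszul and Nielsen--Schreier. In the free $\cP$-algebra generated by $I$, the monomials whose multidegree is constant on each block of $\sigma$ span a subalgebra $L$. It is free, so its Koszul complex $\bigoplus_n(\cP^!)^\vee([n])\otimes_{\fS_n}L^{\otimes n}$ is acyclic. This complex is multigraded, and its component of multidegree $(1,\dots,1)$ is $\Kos_{\cP^!}(\cP_\sigma)(I)$. We conclude by Lemma~\ref{lem:her}.
\end{proof}

\begin{example}
The Koszul operad $\Perm$, with $\dim\Perm([n])=n$, is not hereditary. For $\sigma=12|34$, freeness would force $\dim\Perm([4])\ge(\dim\Perm([2]))^3=8$.
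\end{example}

\subsection{Words and shuffles}\label{subsec:words}

Consider a finite set $E=\bigsqcup_{i\in I}E_i$, where each $E_i$ is totally ordered and possibly empty. The elements of $E_i$ are said to have \defn{value} $i$. A \defn{word} on $B\subseteq I$ is an ordered partition of $\bigsqcup_{i\in B}E_i$ into non-empty \defn{letters}, in which the elements of each $E_i$ lie in distinct letters and appear in increasing order. It is \defn{strict} if its letters are singletons. The \defn{restriction} $w|_C$ is obtained by erasing the elements with value outside $C$, and then the empty letters.

Let $L=(L(B))$ be a family of sets of words which is closed under restriction. The spaces $\Fun(L(B))$ form a commutative $I$-algebra $\Fun(L)$ for the product
\[
(fg)(w)=f(w|_B)\,g(w|_C),\qquad w\in L(B\sqcup C).
\]
Thus $\delta_u\delta_v$ is the sum of the quasi-shuffles of $u$ and $v$ which belong to $L$.

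\begin{definition}
Fix a total order $\lhd$ on the possible letters. Cutting a word before each letter that exceeds all previous ones splits it into \defn{runs}. The first letter of a run is its \defn{head}. The \defn{merge} of words on disjoint sets is the concatenation of all their runs by increasing heads. The \defn{components} of a word $w$ on $B$ are the blocks of the finest partition $\tau(w)\in\Pi(B)$ such that the values of each run lie in a single block. The word is \defn{connected} if it has one component.
\end{definition}

For example, the merge of $31|5$ and $2|4$ is $2|31|4|5$, where bars separate runs. We order the words on $B$ by decreasing length, and those of equal length lexicographically with respect to $\lhd$.

\begin{lemma}\label{lem:merge}
Assume that $L$ is closed under restrictions and merges. For $w\in L(B)$, the product $m_w=\prod_{C\in\tau(w)}\delta_{w|_C}$ equals $\delta_w$ plus a sum of terms $\delta_v$ with $v>w$. The commutative $I$-algebra $\Fun(L)$ is free on the elements $\delta_w$ with $w$ connected.
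\end{lemma}

\begin{proof}
The head of a run is its largest letter, and heads increase along a word. Hence the runs of a merge are the runs of its factors, and the runs of $w|_C$, for a component $C$ of $w$, are the runs of $w$ with values in $C$. It follows that merging is a bijection from the families of connected words of $L$ on the blocks of a partition of $B$ to $L(B)$. Its inverse is $w\mapsto(w|_C)_{C\in\tau(w)}$.

Among the words with prescribed restrictions to the blocks of a partition, the longest ones are the shuffles. Since all letters are distinct, the smallest shuffle is obtained by always taking the smallest available letter. Once the head of a run is taken, the rest of this run is smaller than all other available letters, and is taken next. So the smallest shuffle is the merge. This proves the first claim. Consequently the $m_w$ form a basis, which is the second claim.
\end{proof}

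\section{Signaletic operads}\label{sec:sig}

\subsection{Circulation rules}

\begin{definition}\label{def:rule}
A \defn{circulation rule} $\rho$ on $k\ge1$ cars consists of
\begin{itemize}
\item a decomposition of $[k]$ into intervals $K_1<\dots<K_r$, called \defn{lanes},
\item an integer $0\le s\le r$, the first $s$ lanes being \defn{forward} and the others \defn{backward},
\item a mode, \defn{strict} or \defn{weak}.
\end{itemize}
In weak mode, we allow at most one forward lane and at most one backward lane.
\end{definition}

Indices and times attached to a lane are \defn{read} increasingly if it is forward, and decreasingly if it is backward. Within a lane, the words ``first'' and ``$m$-th'' always refer to this reading order.

\begin{definition}
A \defn{destination vector} on $I$ is a $k$-tuple $D=(D_1,\dots,D_k)$ of non-empty subsets of $I$, required to be singletons in strict mode. They form a set $S(I)$. For $\pi\in\Pi(I)$, $p\in S(\pi)$ and $q^B\in S(B)$, we define $p\circ(q^B)_{B\in\pi}\in S(I)$ by
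\begin{equation}\label{eq:comp}
\big(p\circ(q^B)\big)_j=\bigcup_{B\in p_j}q^B_{j(B)}.
\end{equation}
Here, if $j$ is the $m$-th index of its lane such that $B\in p_j$, then $j(B)$ is the $m$-th index of this lane. The \defn{signaletic operad} $\Sig_\rho$ is the linear span of $S$ with this composition.
\end{definition}

In the language of~\cite{HP}, the $m$-th car of a lane that enters a subtree follows the $m$-th signal of that lane, and in weak mode a car may take several branches at once. The operad axioms are checked in Proposition~\ref{prop:operads}.

\begin{example}\label{exm:rules}
In strict mode, the \defn{series rule} has a single forward lane, and the \defn{parallel rule} has $k$ forward lanes of size~$1$. The non-symmetric operads underlying $\Sig_\rho$ are then the messy series and parallel $k$-signaletic operads of~\cite{HP}. Arbitrary lanes give their messy parallel-series operads. Reversing a lane changes $\Sig_\rho$ only up to isomorphism, but it will change the action. For $k=1$, we get $\Perm$ in strict mode and the commutative triassociative operad in weak mode.
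\end{example}

\subsection{Destinations of multipermutations}

Let $W(I)$ be the set of words on $I$ for $E_i=\{i\}\times[k]$, restricted to strict words in strict mode. The \defn{pair} $(i,l)$ is the $l$-th copy of $i$, so that strict words are the $k$-permutations. We represent a word by a \defn{schedule} $x:I\times[k]\to\Q$, which gives the time at which each pair occurs. It is strictly increasing in its second argument, injective in strict mode, and defined up to an increasing bijection of $\Q$.

For $\varnothing\ne B\subseteq I$ and a lane $K$, let $T_B^K=x(B\times K)$. If $j$ is the $m$-th index of $K$, let $x(B,j)$ be the $m$-th element of $T_B^K$. For all $i\in B$,
\begin{equation}\label{eq:ineq}
x(B,j)\le x(i,j)\ \text{ in a forward lane},\qquad x(B,j)\ge x(i,j)\ \text{ in a backward lane}.
\end{equation}
When $j$ is the first index of its lane, equality holds for some $i\in B$.

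We claim that $x(B,1)<\dots<x(B,k)$. This is clear inside a lane. If $j$ and $j+1$ lie in different lanes, then $x(B,j)\le x(i,j)<x(i,j+1)\le x(B,j+1)$ for a suitable $i\in B$. Indeed, take $i$ realizing equality in~\eqref{eq:ineq} at $j+1$ if both lanes are forward, at $j$ if both are backward, and any $i$ otherwise.

\begin{definition}
Let $w\in W(I)$ have schedule $x$. For $\pi\in\Pi(I)$, the \defn{contraction} $w/\pi\in W(\pi)$ is the word with schedule $(B,j)\mapsto x(B,j)$. The \defn{destination} $\dest(w)\in S(I)$ is given by
\[
\dest(w)_j=\big\{i\in I\ \big|\ x(I,j)\in T^K_{\{i\}}\big\},\qquad\text{where $K$ is the lane of $j$.}
\]
\end{definition}

\begin{example}
The $3$-permutation $122331132$ has destination $(1,2,2)$ for the series rule: these are its first three letters. It has destination $(1,2,1)$ for the parallel rule, since $1$ is the first value to occur once, $2$ the first to occur twice, and $1$ the first to occur three times.
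\end{example}

\begin{definition}
Let $D\in S(I)$ and $i\in I$. If $j$ is the $m$-th index of a lane such that $i\in D_j$, and $l$ is the $m$-th index of this lane, we say that the pair $(i,l)$ is \defn{marked} by $j$.
\end{definition}

\begin{lemma}\label{lem:dest}
Let $\pi\in\Pi(I)$ and $w\in W(I)$.
\begin{enumerate}[(i)]
\item For $\pi'\ge\pi$ and $B\in\pi'$, we have $(w/\pi)/\pi'=w/\pi'$ and $(w/\pi)|_B=(w|_B)/\pi$, with the obvious identifications.
\item We have $\dest(w)=\dest(w/\pi)\circ(\dest(w|_B))_{B\in\pi}$.
\item The map $W(I)\to W(\pi)\times\prod_{B\in\pi}W(B)$ given by contraction and restrictions is surjective, and so is $\dest:W(I)\to S(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the first $|K|$ elements of a union of sets $T_C^K$. Those which lie in a given $T_C^K$ form an initial segment of it, of length at most $|K|$. So they can be computed from the times $x(C,j)$ alone, which gives the first identity of (i). The second one is immediate. Moreover, $x(I,j)$ lies in $T_B^K$ exactly when $B\in\dest(w/\pi)_j$, and it is then equal to $x(B,j(B))$. This gives~(ii).

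For (iii), take schedules $y$ on $\pi$ and $x^B$ on each block $B$. Composing $x^B$ with an increasing bijection of $\Q$, we may assume that $x^B(B,j)=y(B,j)$ for all $j$. In strict mode, we choose these bijections so that no time is used by two different blocks. The union of the $x^B$ is then a schedule with the required contraction and restrictions.

Finally, given $D$, schedule the pairs marked by $j$ at time $j$. Schedule the unmarked pairs of a lane $K$ at distinct times, increasing with the copy number, in the interval $(\max K,\max K+\frac12)$ if $K$ is forward, and in $(\min K-\frac12,\min K)$ if $K$ is backward. The resulting word has destination $D$.
\end{proof}

\begin{proposition}\label{prop:operads}
The composition~\eqref{eq:comp} makes $\Sig_\rho$ an operad. The spaces $\Zin_\rho(I)=\Fun(W(I))$ form an operad, called the \defn{Zinbiel operad} of $\rho$, for the composition
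\[
\big(f\circ(g_B)_{B\in\pi}\big)(w)=f(w/\pi)\prod_{B\in\pi}g_B(w|_B).
\]
\end{proposition}

\begin{proof}
Unitality and equivariance are clear, and the associativity of $\Zin_\rho$ is Lemma~\ref{lem:dest}\,(i). Given destination vectors on the vertices of a tree with three levels, Lemma~\ref{lem:dest}\,(iii) provides a word whose contractions and restrictions have these destinations. By Lemma~\ref{lem:dest}\,(i) and~(ii), both ways of composing the vectors yield the destination of this word.
\end{proof}

\section{Citelangis operads}\label{sec:cit}

Throughout this section and the next, $\cP$ is a binary quadratic operad.

\subsection{Presentation}

\begin{definition}
The \defn{citelangis operad} of $\cP$ for the rule $\rho$ is $\Cit_\rho(\cP)=(\Sig_\rho\otimes\cP^!)^!$.
\end{definition}

We have $(\Sig_\rho\otimes\cP^!)^\vee=\Fun(S)\otimes(\cP^!)^\vee$, where $\delta_p$ decomposes as the sum of all factorizations of $p$. Hence $\Cit_\rho(\cP)$ is generated by the elements $\delta_b\otimes\mu$, for $b\in S([2])$ and $\mu\in\cP([2])$. It has one relation for each $p\in S([3])$ and each quadratic relation $R$ of $\cP$. This relation is obtained by replacing each tree of $R$ by the sum of all labellings of its two vertices by elements of $S([2])$ whose composite is $p$.

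Writing $\prec$, $\succ$ and $\perp$ for $\{1\}$, $\{2\}$ and $\{1,2\}$, each generator of $\cP$ thus splits into $2^k$ operations indexed by $\{\prec,\succ\}^k$ in strict mode, and into $3^k$ operations indexed by $\{\prec,\succ,\perp\}^k$ in weak mode.

\begin{example}
For the strict rules of Example~\ref{exm:rules}, the operads $\Cit_\rho(\As)$ are the messy citelangis operads of~\cite{HP}. In particular, the parallel rule gives the $k$-th Manin power of $\Dend$. For a single weak lane, we call $\Cit_\rho(\As)$ the \defn{series $k$-tridendriform operad}. It has $3^k$ generators and $7^k$ relations, and is the tridendriform operad when $k=1$.
\end{example}

\subsection{Action on multipermutations}

For $p\in S(I)$, let $\chi_p\in\Zin_\rho(I)$ be the indicator function of the words with destination $p$.

\begin{proposition}\label{prop:action}
The assignment $\delta_b\otimes\mu\mapsto\chi_b\otimes\mu$ defines an operad morphism from $\Cit_\rho(\cP)$ to $\Zin_\rho\otimes\cP$. In particular, $\Zin_\rho\otimes\cP$ is a left module over $\Cit_\rho(\cP)$.
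\end{proposition}

\begin{proof}
Fix a binary tree with three leaves and $p\in S([3])$. By Lemma~\ref{lem:dest}\,(ii), the sum of the composites of $\chi_b$ and $\chi_{b'}$ along this tree, over all labellings $(b,b')$ with composite $p$, is $\chi_p$. This does not depend on the tree. So the relation associated with $p$ and $R$ is sent to the tensor product of $\chi_p$ with the class of $R$ in $\cP([3])$, which is zero.
\end{proof}

\begin{example}\label{exm:fqsym}
For $\cP=\As$, the coinvariants form a $\Cit_\rho(\As)$-algebra $\FQSym_\rho$ with basis $\bigsqcup_{n\ge1}W([n])$. The operation $b$ sends two words to the sum of those shifted shuffles (quasi-shuffles in weak mode) whose contraction along the two factors has destination $b$.

For the series rule, and for $k=2$ with one forward and one backward lane, these are the actions of~\cite{HP}. For the parallel rule, $b_j$ prescribes the factor which supplies the earliest $j$-th copy. For instance, when $k=3$,
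\[
111\mathbin{{\prec}{\succ}{\prec}}111=122112\qquad\text{and}\qquad 111\mathbin{{\prec}{\prec}{\succ}}111=112221+121221.
\]
In weak mode, $W([n])$ is the set of $0/1$ matrices with $n$ columns, no zero row, and all column sums equal to $k$. For $k=1$ these encode the packed words.
\end{example}

\section{Combinatorial models and actions}

\subsection{Multipermutations with a prescribed destination}

Fix $D\in S(I)$. Let $W_D(B)$ be the set of words $w\in W(B)$ which satisfy the following in each lane, with respect to its reading order: the marked pairs occur in the order of their marks, those with the same mark occur simultaneously, and they all come before the unmarked pairs of the lane. Equivalently, in each lane, $\dest(w)$ begins with the sequence of the non-empty sets $D_j\cap B$. The family $W_D$ is closed under restriction. For $\pi\in\Pi(I)$, define $D/\pi\in S(\pi)$ by $(D/\pi)_j=\{B\in\pi\mid B\cap D_j\ne\varnothing\}$.

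\begin{lemma}\label{lem:fibre}
Let $p\in S(\pi)$ and $w_B\in W(B)$ for $B\in\pi$. Then $p\circ(\dest(w_B))_{B\in\pi}=D$ if and only if $p=D/\pi$ and $w_B\in W_D(B)$ for all $B\in\pi$. Moreover, $W_D(I)=\dest^{-1}(D)$, and every word of $W_D(B)$ is the restriction of a word of $W_D(I)$.
\end{lemma}

\begin{proof}
The equivalence is read on~\eqref{eq:comp}, and the one-block partition gives $W_D(I)=\dest^{-1}(D)$. For the last claim, let $\pi$ consist of $B$ and of singletons. The only word on $\{i\}$ belongs to $W_D(\{i\})$. By Lemma~\ref{lem:dest}\,(iii), a word of $W_D(B)$ extends to a word $w$ on $I$ with $\dest(w/\pi)=D/\pi$. Then $\dest(w)=D$ by Lemma~\ref{lem:dest}\,(ii) and the equivalence.
\end{proof}

\begin{proposition}\label{prop:free}
The commutative $I$-algebra $\Fun(W_D)$ is free.
\end{proposition}

\begin{proof}
Normalize the schedule of a word of $W_D(I)$ so that $x(I,j)=j$ for all $j$. Then:
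\begin{itemize}
\item[($*$)] the pairs marked by $j$ occur at time $j$, the unmarked pairs of a forward lane $K$ occur after time $\max K$, and those of a backward lane $K$ occur before time $\min K$.
\end{itemize}

\smallskip\noindent\emph{Case 1: there is at most one forward and at most one backward lane.}
By ($*$) and~\eqref{eq:ineq}, every unmarked pair occurs strictly after the marked pairs of the forward lane, and strictly before those of the backward lane. By Lemma~\ref{lem:fibre}, this also holds in $W_D(B)$. So a word of $W_D(B)$ consists of a prefix and a suffix made of the marked pairs, both determined by $D$ and $B$, around a word on the unmarked pairs. The latter is arbitrary, apart from being strict in strict mode. Erasing the marked pairs commutes with restrictions. It therefore identifies $W_D$ with a family which is closed under merges for any order $\lhd$, and Lemma~\ref{lem:merge} applies.

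\smallskip\noindent\emph{Case 2: all other rules.}
The mode is strict. We attach to each pair $e$ two numbers $\alpha(e)\le\omega(e)$ by
\[
(\alpha(e),\omega(e))=\begin{cases}
(j,\ j)&\text{if $e$ is marked by $j$,}\\
(\max K+\frac12,\ +\infty)&\text{if $e$ is unmarked in a forward lane $K$,}\\
(-\infty,\ \min K-\frac12)&\text{if $e$ is unmarked in a backward lane $K$.}
\end{cases}
\]
We claim that a word of $W(B)$ belongs to $W_D(B)$ if and only if
\begin{equation}\label{eq:interval}
\text{$e$ appears to the left of $e'$ whenever $\omega(e)<\alpha(e')$.}
\end{equation}
The conditions defining $W_D(B)$ are instances of~\eqref{eq:interval}. Conversely, by Lemma~\ref{lem:fibre} it suffices to check~\eqref{eq:interval} on $W_D(I)$. Since forward lanes precede backward lanes, $\omega(e)<\alpha(e')$ never holds for two unmarked pairs. All other instances follow from ($*$).

Choose a total order $\lhd$ on pairs along which $\alpha$ weakly increases. Consider words of $W_D$ on disjoint sets, and two of their pairs with $\omega(e)<\alpha(e')$. If $e$ and $e'$ belong to the same word, they stay in the right order in the merge. Otherwise, let $h$ and $h'$ be the heads of their runs. Either $h=e$ or $h$ is to the left of $e$, so $\alpha(h)\le\omega(e)$ by~\eqref{eq:interval}. As $h'$ is the largest letter of its run,
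\[
\alpha(h)\le\omega(e)<\alpha(e')\le\alpha(h').
\]
Hence $h\lhd h'$, and $e$ is to the left of $e'$ in the merge. So $W_D$ is closed under merges, and Lemma~\ref{lem:merge} applies.
\end{proof}

We denote by $G_D$ the family of generators provided by this proof, for some choice of $\lhd$.

\begin{remark}\label{rem:weak}
The restriction on weak rules in Definition~\ref{def:rule} is needed here. Allow ties with two forward lanes of size $1$, and take $I=[3]$ and $D=(\{1\},\{1,3\})$. Let $f$ on $W_D(\{1,2\})$ and $g$ on $W_D(\{2,3\})$ be the indicator functions of $x(2,1)<x(1,2)$ and of $x(2,1)<x(3,2)$. They are not constant, hence indecomposable. But $f\cdot1_{\{3\}}=1_{\{1\}}\cdot g$, since $x(1,2)=x(3,2)$ on $W_D(I)$.
\end{remark}

\subsection{Decomposition of the Koszul complex}

\begin{proposition}\label{prop:split}
Let $\cO=\Sig_\rho\otimes\cP^!$ and $A=\Zin_\rho\otimes\cP$. For every $\sigma\in\Pi(I)$, there is an isomorphism of complexes
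\[
\Kos_\cO(A_\sigma)(I)\ \simeq\ \bigoplus_{D\in S(I)}\ \bigoplus_{\tau\in\Pi(I)}G_D[\tau]\otimes\Kos_{\cP^!}(\cP_{\sigma\vee\tau})(I).
\]
\end{proposition}

\begin{proof}
Put $M_\pi=(\cP^!)^\vee(\pi)\otimes\cP[\pi]$. Let $\partial_{B,C}:M_\pi\to M_{\pi'}$ be the term of the differential of $\Kos_{\cP^!}(\cP)$ which merges the blocks $B$ and $C$ of $\pi$. By definition,
\[
\Kos_\cO(A_\sigma)(I)=\bigoplus_{\pi\ge\sigma}\Fun(Y_\pi)\otimes M_\pi,\qquad\text{where}\qquad Y_\pi=S(\pi)\times\prod_{B\in\pi}W(B).
\]
The differential factorizes $p\in S(\pi)$ in all possible ways as a vector $p'\in S(\pi')$ composed at $B\cup C$ with some $b\in S(\{B,C\})$. It then multiplies the words on $B$ and $C$ using $\chi_b$. In other words, its term for $\{B,C\}$ is $\varphi^*\otimes\partial_{B,C}$, where $\varphi:Y_{\pi'}\to Y_\pi$ leaves the words on the other blocks unchanged and is given by
\[
\varphi(p',w,\dots)=\big(p'\circ_{B\cup C}\dest(w/\{B,C\}),\ w|_B,\ w|_C,\ \dots\big).
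\]

Call $p\circ(\dest(w_B))\in S(I)$ the \emph{total destination} of $(p,(w_B))\in Y_\pi$. By Lemma~\ref{lem:dest}\,(ii) and the associativity of $\Sig_\rho$, the map $\varphi$ preserves total destinations. The complex is thus a direct sum of subcomplexes indexed by $D\in S(I)$.

By Lemma~\ref{lem:fibre}, the elements of $Y_\pi$ with total destination $D$ form the set $\{D/\pi\}\times\prod_BW_D(B)$. On these sets $\varphi$ just restricts words, so $\varphi^*$ is the product of $\Fun(W_D)$. Proposition~\ref{prop:free} now gives
\[
\bigotimes_{B\in\pi}\Fun(W_D(B))=\bigoplus_{\tau\le\pi}G_D[\tau],
\]
and $\varphi^*$ becomes the inclusion of the summands with $\tau\le\pi$ among those with $\tau\le\pi'$. For fixed $D$ and $\tau$, we are left with $G_D[\tau]\otimes\bigoplus_{\pi\ge\sigma\vee\tau}M_\pi$ and the differential $\sum\partial_{B,C}$, as claimed.
\end{proof}

\subsection{Koszulity and freeness}

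We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Let $\rho$ be a circulation rule and let $\cP$ be a hereditary operad. Then:
\begin{enumerate}[(i)]
\item The operad $\Sig_\rho\otimes\cP^!$ is binary, quadratic and Koszul, with Koszul dual $\Cit_\rho(\cP)$.
\item The left $\Cit_\rho(\cP)$-module $\Zin_\rho\otimes\cP$ is free, on any natural complement of its decomposable elements. In particular, the morphism of Proposition~\ref{prop:action} is injective.
\item The operad $\Cit_\rho(\cP)$ is hereditary.
\end{enumerate}
Conversely, if $\rho$ has a single lane and $k\ge2$, then every binary quadratic operad $\cP$ satisfying (i) and~(ii) is hereditary.
\end{theorem}

\begin{proof}
Keep the notation $\cO$ and $A$, and let $\cQ=\Cit_\rho(\cP)=\cO^!$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:her}, the complex $\Kos_\cO(A_\sigma)(I)$ is acyclic for all $I$ and $\sigma$.

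First take $\sigma$ discrete. Since $A(\{i\})=\K$, Lemma~\ref{lem:crit}\,(i) and (K2) give (i). They also show that $A$ is free on any complement $G$ of its decomposable elements, and natural complements exist by Maschke's theorem. The submodule generated by the spaces $G(\{i\})=\K$ is then a copy of $\cQ$. This proves (ii).

Sending the other generators to zero retracts $A$ onto $\cQ$. Hence $\Kos_\cO(\cQ_\sigma)(I)$ is a direct summand of $\Kos_\cO(A_\sigma)(I)$, and is acyclic. As $\cO=\cQ^!$ by (i), Lemma~\ref{lem:her} gives (iii).

For the converse, (i), (ii) and Lemma~\ref{lem:crit}\,(ii) show that $\Kos_\cO(A)(I)$ is acyclic. By Proposition~\ref{prop:split}, so is $\Kos_{\cP^!}(\cP_\tau)(I)$ whenever $G_D[\tau]\ne0$ for some $D$. We may assume that $I$ has two distinct elements $i$ and $i'$, and we take $D=(\{i\},\dots,\{i\},\{i'\})$. Since $k\ge2$, every value has an unmarked pair. We are in Case~1 of Proposition~\ref{prop:free}, so the order $\lhd$ is arbitrary. Choose it so that the earliest unmarked copy of each value is larger than all the remaining unmarked pairs. For any $B$, there is then a strict word on the unmarked pairs of $B$ which starts with its largest letter. This word has a single run and involves all values of $B$, so it is connected. Thus $G_D[\tau]\ne0$ for all $\tau$, and Lemma~\ref{lem:her} concludes.
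\end{proof}

Iterating (iii), we obtain arbitrary parallel products of rules, including the weak ones which Definition~\ref{def:rule} leaves out.

\begin{corollary}\label{coro:iterate}
For any rules $\rho_1,\dots,\rho_m$ and any hereditary operad $\cP$, the Hadamard product $\Sig_{\rho_1}\otimes\dots\otimes\Sig_{\rho_m}\otimes\cP^!$ is Koszul, with dual $\Cit_{\rho_1}(\cdots\Cit_{\rho_m}(\cP)\cdots)$.
\end{corollary}

\begin{example}
For $\cP=\Lie$ we have $\cP^!=\Com$. So the symmetric operads $\Sig_\rho$ and all their Hadamard products are Koszul. Taking $k=1$ in each factor, so are all iterated successors of $\Lie$ in the sense of~\cite{BBGN}, such as the operads of L-dendriform and L-quadri-algebras. For $\cP=\As$, the same choice recovers in characteristic $0$ the Koszulity results of~\cite{Vat,Val}.
\end{example}

\subsection{Free generators of multipermutations}

We now make the case $\cP=\As$ explicit. For $I=[n]$, we fix the orders $\lhd$ in the proof of Proposition~\ref{prop:free} as follows. In Case~1, letters are compared by their lexicographically smallest pair $(i,l)$, with ties broken in any fixed way. In Case~2, pairs are compared first by $\alpha$ and then lexicographically.

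\begin{definition}
Let $w\in W([n])$. Compute its runs with the order attached to $D=\dest(w)$, after erasing the marked pairs in Case~1. We say that $w$ is \defn{cuttable} if there is $\gamma\in[n-1]$ such that no run contains both a value $\le\gamma$ and a value $>\gamma$, and \defn{uncuttable} otherwise.
\end{definition}

\begin{corollary}\label{coro:ns}
For every circulation rule $\rho$, the algebra $\FQSym_\rho$ is the free $\Cit_\rho(\As)$-algebra on the uncuttable words. In particular, for every $k\ge1$:
\begin{enumerate}[(i)]
\item the $k$-permutations form a free algebra over the $k$-th Manin power of $\Dend$, and more generally over each messy parallel-series citelangis operad on $k$ cars,
\item the series $k$-tridendriform operad is Koszul, its dual has Hilbert series $\sum_{n\ge1}(2^n-1)^kt^n$, and it acts freely on the $0/1$ matrices with no zero row and all column sums equal to $k$.
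\end{enumerate}
\end{corollary}

\begin{proof}
The space $(\Zin_\rho\otimes\As)([n])$ has basis $m_w\otimes\ell$, where $\ell$ is a linear order on $[n]$ and $m_w$ is computed in $\Fun(W_{\dest(w)})$. The decomposable elements are the boundaries in degree $0$ of the Koszul complex. By the proof of Proposition~\ref{prop:split}, they are spanned by those $m_w\otimes\ell$ for which $\ell$ is decomposable in $\As_{\tau(w)}$. This means that a proper non-empty prefix of $\ell$ is a union of components of $w$. For the natural order $\ell_0$, it means that $w$ is cuttable.

By the triangularity in Lemma~\ref{lem:merge}, the elements $\delta_w\otimes\ell_0$ with $w$ uncuttable span a complement of the decomposable elements in $\Zin_\rho([n])\otimes\ell_0$. Their translates under $\fS_n$ span a natural complement. Apply Theorem~\ref{thm:main} and take coinvariants.
\end{proof}

\begin{example}
For a single forward lane, a word is cuttable at $\gamma$ when, after its first $k$ letters, all values $\le\gamma$ come strictly before all values $>\gamma$. In strict mode, we recover the generators of~\cite{HP}, the $k$-rooted uncuttable $k$-permutations. For the parallel rule with $k\ge2$, pairs are ordered by copy number; among the $j$-th copies, the earliest one comes first and the others follow by value. For $k=2$, the uncuttable words of degree $2$ are $1122$ and $2211$.
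\end{example}

\begin{remark}
Let $F(t)=\sum_{n\ge1}|W([n])|\,t^n$. By freeness and the functional equation relating the Hilbert series of Koszul dual operads, the uncuttable words are counted by
\[
\sum_{p\ge1}(-1)^{p-1}\,|S([p])|\,F(t)^p.
\]
For every strict rule, this is $t+2t^2+51t^3+1802t^4+\cdots$ when $k=2$, and $t+12t^2+1387t^3+\cdots$ when $k=3$.
\end{remark}

\section{Symmetric $k$-Zinbiel operads}\label{sec:zin}

In this section, $\rho$ is the series rule and we write $\Zin_k=\Zin_\rho$. Contracting a single set $B$ of values in a $k$-permutation $w$ amounts to keeping only the first $k$ letters with value in $B$, and giving them a common name. We denote the result by $w/B$, so that the partial composition is $(f\circ_Bg)(w)=f(w/B)\,g(w|_B)$. This is the messy series $k$-Zinbiel operad of~\cite{HP}, with its natural action of the symmetric groups. For $k=1$ it is the usual Zinbiel operad, which is Koszul.

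\subsection{A Koszul suboperad}

\begin{corollary}
The $2^k$ operations $\chi_b$ generate a Koszul suboperad $\Cit_\rho(\Com)$ of $\Zin_k$, over which $\Zin_k$ is a free left module. Its Koszul dual is the \defn{$k$-Leibniz operad} $\Sig_\rho\otimes\Lie$, of dimension $n^k(n-1)!$ in arity $n$.
\end{corollary}

\begin{proof}
This is Theorem~\ref{thm:main} for $\cP=\Com$.
\end{proof}

\subsection{The full operad is not Koszul}

Koszulity also makes sense for quadratic operads with generators of arbitrary arities. An operad presented by relations which are homogeneous in the number of vertices, in particular a quadratic operad, has a \defn{weight grading}. By this we mean a grading, compatible with compositions and symmetries, such that the unit spans the part of weight $0$ and the part of weight $1$ generates the operad.

\begin{theorem}\label{thm:zin}
For $k\ge2$, the operad $\Zin_k$ has no weight grading. It therefore has no quadratic presentation, whatever the arities of the generators, and is not Koszul.
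\end{theorem}

\begin{proof}
Suppose that there is a weight grading. All binary operations have weight $1$. In arity $3$, only the weights $1$ and $2$ occur, and the part of weight $2$ is spanned by the composites of two binary operations. Let $f^\flat$ be the component of weight $2$ of $f\in\Zin_k([3])$.

Write $\langle v\rangle$ for the indicator function of the $k$-permutations starting with $v$, on a set of values given by the context. Consider
\[
u=1^{k-1}2^{k-1}3\qquad\text{and}\qquad f_a=\langle ua\rangle\in\Zin_k([3])\quad\text{for } a\in[3].
\]
Let $c_a$ be the number of occurrences of $a$ in $u$. We have $1\le c_a\le k-1$, and $c_a+c_b\ge k$ for $a\ne b$. The $k$-th letter of $u$ with value in $B=\{1,3\}$ is its last letter. Hence $\langle u\rangle=\langle B^{k-1}2^{k-1}B\rangle\circ_B\langle1^{k-1}3\rangle$ has weight $2$. Since $\langle u\rangle=f_1+f_2+f_3$, we obtain
\begin{equation}\label{eq:sum}
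f_1^\flat+f_2^\flat+f_3^\flat=\langle u\rangle.
\end{equation}

\smallskip\noindent\emph{Step 1: for $b\ne a$, the function $f_a^\flat$ vanishes on the words starting with $ub$.}
For $b\in[3]$, define a binary operation on $\{b,4\}$ by $g_b=\langle b^{c_b}\rangle$ if $b\ne a$, and $g_a=\langle a^{c_a+1}\rangle$. We give the name $b$ to the contracted set $\{b,4\}$. The word $ua$ has at most $k-1$ letters $b$ before its last letter. So if $w/\{b,4\}$ starts with $ua$, then no letter of $w$ was deleted within this prefix. It follows that
\[
f_a\circ_{\{b,4\}}g_b=\langle ua\rangle\in\Zin_k([4])\qquad\text{for all } b\in[3].
\]
Taking components of weight $3$, we see that $f_a^\flat\circ_{\{b,4\}}g_b$ does not depend on $b$.

Now let $b\ne a$ and let $ubv\in W([3])$. Then $w=u\,4\,v\,b\,4^{k-1}$ belongs to $W([4])$. We have $w/\{b,4\}=ubv$, and $w|_{\{b,4\}}$ starts with $b^{c_b}$, so $(f_a^\flat\circ_{\{b,4\}}g_b)(w)=f_a^\flat(ubv)$. On the other hand, $w|_{\{a,4\}}$ starts with $a^{c_a}4$, so $(f_a^\flat\circ_{\{a,4\}}g_a)(w)=0$. Hence $f_a^\flat(ubv)=0$.

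\smallskip\noindent\emph{Step 2: a constraint on the elements of weight $2$.}
For a permutation $xyz$ of $123$, consider the word $w_{xyz}=u\,xyz\,3^{k-2}\in W([3])$. Let $B\subset[3]$ have two elements. As $u$ contains at least $k$ letters with value in $B$, the contraction $w_{xyz}/B$ does not depend on $xyz$. The restriction $w_{xyz}|_B$ only depends on the relative order of the two elements of $B$ in $xyz$. Reversing $xyz$ exchanges the two possible orders. Therefore, for any composite $h$ of two binary operations, and by linearity for any $h$ of weight $2$, the sum $h(w_{xyz})+h(w_{zyx})$ does not depend on $xyz$.

\smallskip
Apply this to $h=f_a^\flat$. When $y=a$, both terms vanish by Step~1, so the sum is always $0$. When $x=a$, the second term vanishes by Step~1, and hence so does the first. When $x\ne a$, the first term vanishes by Step~1. Thus $f_a^\flat(w_{123})=0$ for all $a$. This contradicts~\eqref{eq:sum}, since $\langle u\rangle(w_{123})=1$.
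\end{proof}

\section{Open questions}\label{sec:open}

\subsection{Koszulity without heredity?}
The converse in Theorem~\ref{thm:main} uses both Koszulity and freeness. Which Koszul operads $\cP$ are such that $\Sig_\rho\otimes\cP^!$ is Koszul? For instance, is this the case for $\cP=\Perm$?

\subsection{Weak parallel actions?}
The Manin powers of the tridendriform operad are Koszul, but Remark~\ref{rem:weak} shows that our freeness argument does not extend to them. Is there another natural free action on single words?

\subsection{A minimal model for $k$-Zinbiel operads?}
Theorem~\ref{thm:zin} excludes homogeneous presentations of $\Zin_k$ for $k\ge2$. What is its minimal model, and does it have a filtration whose associated graded operad is Koszul?

\end{document}
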